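\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\les}{\lesssim}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Lagrangian non-uniqueness]{A short proof of the
non-uniqueness of (stochastic) Lagrangian trajectories for Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

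\begin{abstract}
We give short proofs of the two main results of L\"u, R\"ockner and Zhu.
First, for $\beta<\frac13$ and $\beta+2\gamma<1$ we construct a $C^\beta$
Euler flow with prescribed energy whose transport equation has two positive
$C^\gamma$ solutions with the same initial datum. The proof uses only shear
waves and integration along trajectories. It does not assume the Onsager
theorem, which it reproves, and it works in every dimension $d\geq2$. Second,
we construct Euler or Navier--Stokes flows in $L^r_tL^p\cap L^1_tW^{1,s}$
with non-unique (stochastic) Lagrangian trajectories, in the full range of
exponents obtained by those authors. Here a single building block serves both
the fluid and the density.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\geq2$, $T>0$ and $\T^d=\R^d/\Z^d$. This paper concerns particles
carried by a weak solution $v:[0,T]\times\T^d\to\R^d$ of the Euler equations
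\begin{equation}\label{eq:euler}
\partial_tv+\div(v\otimes v)+\nabla\pi=0,\qquad \div v=0.
\end{equation}

\begin{definition}
A (deterministic) Lagrangian trajectory of $v$ starting at $x$ is an
absolutely continuous curve with $X_0=x$ and $\dot X_t=v(t,X_t)$ for
a.e.\ $t$.
\end{definition}

The density of a cloud of such particles solves the transport equation
\begin{equation}\label{eq:tpe}
\partial_t\rho+\div(v\rho)=0.
\end{equation}
The constant $1$ is a solution, and a second probability density starting
from $1$ forces trajectories to branch. L\"u, R\"ockner and Zhu
\cite[Theorem 1.2]{LRZ25} found the H\"older threshold for this phenomenon.
Their main result is the case $d=3$ of the following theorem.

\begin{theorem}\label{thm:holder}
Let $d\geq2$ and $\beta,\gamma\in(0,1)$.
\begin{enumerate}
\item Let $\beta+2\gamma>1$ and let $v\in C^\beta([0,T]\times\T^d)$ be
divergence-free. Then every solution $\rho\in C^\gamma([0,T]\times\T^d)$ of
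\eqref{eq:tpe} conserves $\int\rho^2\dif x$, and it is the only solution in
this class with its initial datum.
\item Let $\beta+2\gamma<1$, $\beta<\frac13$, and let $e:[0,T]\to(0,\infty)$
be smooth. Then there are a solution $v\in C^\beta([0,T]\times\T^d)$ of
\eqref{eq:euler} with $\int|v(t,x)|^2\dif x=e(t)$ for all $t$, and a
non-constant positive probability density
$\rho\in C^\gamma([0,T]\times\T^d)$ solving \eqref{eq:tpe} with $\rho(0)=1$.
\end{enumerate}
\end{theorem}

Part (1) is the commutator argument of \cite{CET94}; like its proof in
\cite{LRZ25}, it concerns uniqueness and conservation only. Our main
contribution is a short proof of part (2). With the superposition principle
it gives \cite[Corollary 1.3]{LRZ25}:

\begin{corollary}\label{cor:ode}
For every $\beta\in(0,\frac13)$ there is a solution
$v\in C^\beta([0,T]\times\T^d)$ of \eqref{eq:euler} with strictly decreasing
energy such that at least two trajectories of $v$ start at each point of a
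set of positive measure.
\end{corollary}

The second result of \cite{LRZ25} allows viscosity and noise. For
$\kappa,\nu\in[0,1]$ consider
\begin{gather}
\partial_tv+\div(v\otimes v)+\nabla\pi=\nu\Delta v,\qquad\div v=0,
\label{eq:ns}\\
\partial_t\rho+\div(v\rho)=\kappa\Delta\rho.\label{eq:fpe}
\end{gather}
A stochastic Lagrangian trajectory starting at $x$ is a solution of
$\mathrm dX_t=v(t,X_t)\dif t+\sqrt{2\kappa}\dif B_t$, $X_0=x$, where $B$ is a
Brownian motion. As in \cite{LRZ25}, this is understood as the martingale
problem for $\kappa\Delta+v\cdot\nabla$. Let $\mathcal A$ be the set of
$(p,r,s)\in[1,\infty]^3$ which satisfy one of the two conditions
\begin{align}
&\tfrac1p+\tfrac1r>1,\quad 1<s<d;\label{eq:A1}\\
&\tfrac1p+\tfrac1r\leq1,\quad1<p<2,\quad
\frac1d+\frac12\,\frac{1-\frac1r-\frac1p}{\frac12-\frac1r}<\frac1s<1.
\label{eq:A2}
\end{align}
The next statement combines \cite[Theorems 1.7 and 1.10]{LRZ25}. We prove it
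by a separate short argument.

\begin{theorem}\label{thm:sobolev}
Let $d\geq2$, $\kappa,\nu\in[0,1]$ and $(p,r,s)\in\mathcal A$. There are a
solution $v$ of \eqref{eq:ns} and a non-constant positive probability density
$\rho$ solving \eqref{eq:fpe} with $\rho(0)=1$ such that
\[
v,\rho\in L^r_tL^p\cap L^2_{t,x}\cap L^1_tW^{1,s}\cap C_tL^1,
\]
and $v,\rho\in C_tL^p$ if $r=\infty$. For every $x$ in a set of positive
measure, two stochastic Lagrangian trajectories with distinct laws start at
$x$, and both satisfy $\mathbf E\int_0^T|v(t,X_t)|\dif t<\infty$.
\end{theorem}

\subsection{Convex integration and the Onsager theorem}
Continuous dissipative Euler flows were first constructed by De Lellis and
Sz\'ekelyhidi \cite{DLS13}. Isett \cite{Ise18} reached every exponent below
$\frac13$ by gluing exact Euler solutions and adding the Mikado flows of
\cite{DS17}. Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDLSV19}
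simplified his scheme and prescribed the energy. The proof of Theorem
\ref{thm:holder} in \cite{LRZ25} runs that scheme together with a second
gluing procedure and a second family of Mikado flows for the density.

The method closest to ours is the Newton--Nash iteration of Giri and Radu
\cite{GR24}, which develops the temporal correctors of Cheskidov and Luo
\cite{CL21,CL22}. It separates shear waves in time, and prepares the stress
for them by solving the linearized Euler equations finitely many times. Du,
Li and Ye \cite{DLY25} prescribed the energy in dimension two by combining it
with gluing, nested travelling cut-offs and a Picard iteration. See
\cite{MQ26} for a recent compressible version.

\subsection{Previous results on the ODE and SDE levels}
As pointed out in \cite{LRZ25}, non-uniqueness for \eqref{eq:tpe} along
$C^{1/3-}$ Euler flows also follows from \cite{BSW23} and \cite{Row24}, but
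without H\"older continuity of the density. Optimal scalar regularity in the
homogenization approach of \cite{AV25} is studied in \cite{BSW26}. For
divergence-free Sobolev fields, trajectories are a.e.\ unique when $s>d$
\cite{CC21} and need not be when $s<d$ \cite{BCDL21}; the sharp uniqueness
range for signed densities was obtained in \cite{CS26,Huy26}. With noise,
uniqueness holds for drifts in $L^r_tL^p$ with $\frac dp+\frac2r<1$
\cite{KR05}. Non-uniqueness in law on the whole space is treated in
\cite{LR25}.

\subsection{Ideas of the proof}
We regard $U=(v,\rho)$ as one unknown, with flux $U\otimes v$ and one error
term $F$.

\subsubsection{Ideas in the $C^0_{t,x}$-scales}
From \cite{GR24} we take the outline of one stage: a finite preparatory
iteration, followed by shear waves with disjoint supports. From
\cite{BDLSV19} we take the mollification length, for which only $|\nabla U|$
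and $|F|$ have to be propagated, and the use of time cut-offs depending on
$x_1$ to prescribe the energy (compare also \cite{DLY25}). Phases transported
by the flow go back to \cite{Ise17}. We work in units where the mollification
length is $1$, and give each wave a time slot of length $\epsilon$. Three
observations then shorten the proof.

First, it is not necessary to solve the Euler equations or their
linearization. We integrate $F$ along trajectories and add its averages to
the coefficients of the waves. All that is neglected in doing so (the
linearized terms, the quadratic term and the change of the phases) is smaller
than $F$ by a factor $\epsilon^{1/2}$ and is still smooth at unit scale. So we
feed all of it back into the \emph{same} coefficients, in the spirit of
K\"all\'en's iteration for isometric embeddings \cite{Kal78}. No new cut-offs
and no time regularity of $F$ are needed.

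Second, the energy can be corrected exactly in each round, because a stress
$a(t,x_1)\,\mathbf e_2\otimes\mathbf e_2$ is divergence-free.

Third, a shear wave has an explicit antisymmetric potential, so every error
it creates is an explicit divergence, as with flux correctors in
homogenization. The density oscillates with the same phases as the velocity
and is just one more row in each formula.

Consequently we use no local existence theory, no Mikado flows, no geometric
lemma beyond a choice of basis, no stationary phase lemma and no commutator
estimate for singular integrals. The elementary tools which remain are proved
in Appendix \ref{app}.

\subsubsection{Ideas in the $L^1_tW^{1,s}$-scales}
In \cite{LRZ25} two kinds of blocks move at different speeds. The fluid uses
intermittent jets as in \cite{BCV22}, which move much faster than their own
velocity and need a quadratic corrector. The density uses blobs as in
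\cite{BCDL21} (see also \cite{MS20}), which move exactly at their own
velocity. We use one block for both: the smoothed indicator function of a
thin needle, flying along its axis at its own velocity. It almost solves the
pressureless equations and carries a nonnegative density. Since it is thin,
the Leray projection hardly changes it in $L^2$. We concentrate it in time as
in \cite{CL21,CL22}, and treat one direction after another, as is done with
moving vortices in \cite{BCK24}. No quantitative induction is needed.

\subsection{Organization of the paper}
Section \ref{sec:holder} derives Theorem \ref{thm:holder} from an iterative
proposition, which is proved in Section \ref{sec:proof1}. Sections
\ref{sec:sobolev} and \ref{sec:proof2} do the same for Theorem
\ref{thm:sobolev}; Corollary \ref{cor:ode} is proved at the end of Section
\ref{sec:sobolev}. The only substantial result we quote is the superposition
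principle, and it serves only to pass from densities to trajectories.

\smallskip\noindent\textbf{Notations.}
\begin{itemize}
\item $\T^d_L=\R^d/L\Z^d$, $\fint$ is the spatial mean, and $\Delta^{-1}$
acts on the mean-zero part of a function. The standard basis of $\R^d$ is
$(\mathbf e_i)$.
\item $(P\otimes w)_{ij}=P_iw_j$, $(\nabla P)_{ij}=\partial_jP_i$ and
$(\div F)_i=\sum_j\partial_jF_{ij}$. The gradient of a scalar is a column.
\item A $(d+1)\times d$ matrix is written $F=\binom RM$, with upper block $R$
and last row $M$. We set $\hat I=\binom{\Id}0$.
\item $D_t=\partial_t+v\cdot\nabla$, and a dot denotes $\mathrm d/\mathrm dt$.
\item $f_\ell=f*\phi_\ell$ is the spatial mollification by a standard
nonnegative kernel supported in the ball of radius $\ell$.
\end{itemize}

\section{Construction of non-unique solutions in $C^0_{t,x}$ scales}
\label{sec:holder}

A \emph{subsolution} on $\R\times\T^d_L$ is a smooth pair $U=(v,\rho)$,
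$F=\binom RM$ such that, for some smooth $\pi$,
\begin{equation}\label{eq:sub}
\partial_tU+\div(U\otimes v+F)+(\nabla\pi,0)=0,\qquad\div v=0,\qquad
\fint U=0.
\end{equation}
We do not ask $R$ to be symmetric. Adding a scalar multiple of $\hat I$ to
$F$ changes only the pressure, which will never be estimated. One stage of
the iteration reads as follows.

\begin{proposition}\label{prop:main}
For $N\in\N$ and $\Lambda\geq1$ there are $C_0,\epsilon_*>0$, depending only
on $d,N,\Lambda$, with the following property. Let
\[
0<\epsilon\leq\epsilon_*,\qquad2\leq\log L\leq\epsilon^{-1/4},\qquad
1\leq K\leq\epsilon^{-N}.
\]
Let $e:\R\to\R$ be smooth with $|\dot e|\leq1$, and let $(U,F)$ be a
subsolution on $\R\times\T^d_L$ with
\begin{equation}\label{eq:in}
|\nabla U|\leq\epsilon,\qquad|F|\leq\epsilon,\qquad
1\leq e-\fint|v|^2\leq\Lambda.
\end{equation}
Then there is a subsolution $(\tilde U,\tilde F)$ with
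\begin{equation}\label{eq:out}
|\tilde U-U|\leq C_0,\qquad|\nabla\tilde U|\leq C_0K,\qquad
|\tilde F|+\Big|e-\fint|\tilde v|^2\Big|\leq\frac{C_0}{\epsilon K}.
\end{equation}
If $\rho,M$ vanish for $t\leq t_0$, then $\tilde\rho,\tilde M$ vanish for
$t\leq t_0-1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
(1) Mollifying \eqref{eq:tpe} gives
\begin{equation}\label{eq:rhol}
\partial_t\rho_\ell+v_\ell\cdot\nabla\rho_\ell
=-\div\big((v\rho)_\ell-v_\ell\rho_\ell\big).
\end{equation}
Testing with $\rho_\ell$ and using \eqref{eq:CET}, we find
$|\frac{\mathrm d}{\mathrm dt}\int\rho_\ell^2|\les\ell^{\beta+2\gamma-1}\to0$.
So $\int\rho^2$ is conserved, and uniqueness follows by linearity.

(2) Replace $\gamma$ by $\max\{\beta,\gamma\}$ and then increase both
exponents slightly. Thus we may assume $\beta\leq\gamma$ and
$\beta+2\gamma<1$, and it suffices to obtain $v\in C^{\beta'}$,
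$\rho\in C^{\gamma'}$ for all $\beta'<\beta$, $\gamma'<\gamma$. Extend $e$
smoothly to $\R$ so that $e$, $1/e$ and $\dot e$ are bounded.

\emph{Parameters.} Put $\alpha=17/(1-\beta-2\gamma)$,
$N=\lceil\alpha\rceil$, $\Lambda=4\sup e/\inf e$ and $V^2=\frac12\inf e$.
This fixes $C_0$ and $\epsilon_*$. For integers $q\geq q_0$, where $q_0$ is
large, let
\[
L_q=(q!)^\alpha,\quad\epsilon_q=q^{-5},\quad
V_q=V\Big(\frac{L_{q_0}}{L_q}\Big)^\beta,\quad
\Theta_q=\Big(\frac{L_{q_0}}{L_q}\Big)^\gamma,\quad\tau_q=\frac1{L_qV_q}.
\]
For large $q_0$ we have $\epsilon_q\leq\epsilon_*$ and
$2\leq\log L_q\leq\epsilon_q^{-1/4}$, and $V_q,\Theta_q,\tau_q$ at least
halve at each step. To view a subsolution on $\R\times\T^d$ and the profile
$e$ \emph{at level $q$} means to replace them by
\[
\Big(\frac v{V_q},\ \frac\rho{\Theta_q},\ \frac R{V_q^2},\
\frac M{V_q\Theta_q},\ \frac e{V_q^2}\Big)\Big(\tau_qt,\frac x{L_q}\Big).
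\]
The result is a subsolution on $\R\times\T^d_{L_q}$. Since $3\beta<1$, we
have $L_qV_q^3\geq L_{q_0}V^3$, so $|\dot e|\leq1$ at every level if $q_0$ is
large. We construct subsolutions $(U_q,F_q)$ on $\R\times\T^d$ which satisfy,
at level $q$,
\begin{equation}\label{eq:ind}
|\nabla U_q|\leq\epsilon_q,\qquad|F_q|\leq\epsilon_q,\qquad
2\leq e-\fint|v_q|^2\leq\Lambda.
\end{equation}

\emph{The first subsolution.} Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$
for $t\leq T/3$ and to $1$ for $t\geq2T/3$. With $L=L_{q_0}$ and
$\lambda=2\pi\lceil L^{1/2}\rceil$ take $v_{q_0}=0$, $R_{q_0}=0$ and
\[
\rho_{q_0}=L^{1/4}\chi_0(t)\sin\lambda x_1,\qquad
M_{q_0}=L^{1/4}\lambda^{-1}\dot\chi_0(t)\cos(\lambda x_1)\,\mathbf e_1^T.
\]
At level $q_0$ we have $|\nabla U_{q_0}|+|F_{q_0}|\leq C(V,T)L^{-1/4}$, so
\eqref{eq:ind} holds for large $q_0$.

\emph{The inductive step.} Let $k=q+1$. Apply Proposition \ref{prop:main} at
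level $q$ with $\epsilon=\epsilon_q$, with
$K=k^{\alpha(\beta+\gamma)+11}\leq\epsilon_q^{-N}$, and with the profile
$e-3k^{-2\alpha\beta}$; note that $3k^{-2\alpha\beta}\leq1$. Call the result
$(U_{q+1},F_{q+1})$. Passing to level $q+1$ multiplies $|\nabla U|$ by at
most $k^{-\alpha(1-\gamma)}$, $|F|$ by at most $k^{\alpha(\beta+\gamma)}$,
and energies by $k^{2\alpha\beta}\leq k^{\alpha(\beta+\gamma)}$. So at level
$q+1$, by \eqref{eq:out} and the choice of $\alpha$,
\[
|\nabla U_{q+1}|,\quad|F_{q+1}|,\quad\Big|e-3-\fint|v_{q+1}|^2\Big|
\ \leq\ C_0k^{-6}\leq\epsilon_{q+1}.
\]
This gives \eqref{eq:ind} for $q+1$.

\emph{The limit.} In the original variables,
$|v_{q+1}-v_q|\leq C_0V_q$ and $|\nabla v_q|\leq L_qV_q$, and the same holds
for $\rho_q$ with $\Theta_q$ in place of $V_q$. By interpolation,
\[
\|v_{q+1}-v_q\|_{C_tC^{\beta'}}\les(q+1)^\alpha L_q^{\beta'-\beta},\qquad
\|\rho_{q+1}-\rho_q\|_{C_tC^{\gamma'}}\les(q+1)^\alpha L_q^{\gamma'-\gamma}.
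\]
Both bounds are summable, and $F_q\to0$ uniformly. The limit
$(v,\rho)\in C_tC^{\beta'}\times C_tC^{\gamma'}$ therefore solves
\eqref{eq:euler} and \eqref{eq:tpe} weakly, and $\int|v|^2=e$ by
\eqref{eq:ind}.

For the regularity in time we mollify, as in \cite{BDLSV19}. By
\eqref{eq:rhol} and \eqref{eq:CET},
$|\partial_t\rho_\ell|\les\ell^{\gamma'-1}$. Also
$\partial_tv_\ell=-(\Id-\nabla\Delta^{-1}\div)\div(v\otimes v)_\ell$, so
\eqref{eq:log}, rescaled from $L=1/\ell$, gives
$|\partial_tv_\ell|\les\ell^{\beta'-1}|\log\ell|$ for small $\ell$. Comparing
$v,\rho$ with $v_\ell,\rho_\ell$, we get
$|v(t+\ell)-v(t)|\les\ell^{\beta'}|\log\ell|$ and
$|\rho(t+\ell)-\rho(t)|\les\ell^{\gamma'}$. This suffices, as $\beta'<\beta$
is arbitrary.

Finally, $\rho$ vanishes for $t\leq T/3-2\tau_{q_0}$, and
$|\rho-\rho_{q_0}|\leq2C_0$. For large $q_0$ it follows that $\rho(0)=0$ and
$\rho(T)\neq0$. Since $\rho$ has mean zero,
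$1+\rho/(2\|\rho\|_{L^\infty})$ is the required density.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof1}

In Section \ref{sec:waves} we describe the waves and the mean flux which they
will carry. In Section \ref{sec:prep} we move almost all of the error into
this mean flux. In Section \ref{sec:pert} we add the waves.

\subsection{Conventions and mollification}
Constants in this section depend only on $d,N,\Lambda$. We write
\[
f=O(\eta)\quad\text{if}\quad|\nabla^jf|\leq C_j\eta\ \text{ for every }
j\geq0.
\]
Only spatial derivatives are meant, and $O(\eta)O(\eta')=O(\eta\eta')$. The
notation $|f|\les\eta$ says nothing about derivatives. We shall decrease
$\epsilon_*$ finitely many times.

Mollify at unit scale:
\[
\bar U=U*\phi_1,\qquad\bar F=(F+U\otimes v)*\phi_1-\bar U\otimes\bar v.
\]
This is a subsolution, and by \eqref{eq:in} and \eqref{eq:CET},
\begin{equation}\label{eq:moll}
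|\bar U-U|\leq\epsilon,\qquad\nabla\bar U=O(\epsilon),\qquad
\bar F=O(\epsilon),\qquad0\leq\fint|v|^2-\fint|\bar v|^2\les\epsilon^2.
\end{equation}
From now on the letters $U,F$ denote successive modifications of
$\bar U,\bar F$.

\subsection{Directions, cut-offs and phases}\label{sec:waves}
Let $m=d(d+1)/2$. List the vectors $\mathbf e_i$ and
$\mathbf e_i+\mathbf e_j$, $i<j$, as $\xi_0,\dots,\xi_{m-1}$, with
$\xi_0=\mathbf e_2$. Choose $\zeta_k\in\Z^d\setminus\{0\}$ orthogonal to
$\xi_k$. The antisymmetric matrix
$J_k=|\zeta_k|^{-2}(\xi_k\otimes\zeta_k-\zeta_k\otimes\xi_k)$ satisfies
$J_k\zeta_k=\xi_k$. Extend $\xi_n,\zeta_n,J_n$ to $n\in\Z$ with period $m$.
For $c=(a,b)\in\R^2$ and $f\in\R^d$ put
\[
Q(c,f)=(af,b)\otimes f.
\]
The $\xi_k\otimes\xi_k$ form a basis of the symmetric matrices and the
$\xi_k$ span $\R^d$. So every $F=\binom RM$ with symmetric $R$ can be written
\begin{equation}\label{eq:dec}
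F=\sum_{k=0}^{m-1}Q(h^k,\xi_k),
\end{equation}
where the first component of $h^k\in\R^2$ is a fixed linear function of $R$,
and the second is a fixed linear function of $M$.

Fix $g\in C_c^\infty(0,1)$ with $\int g^2=1$, and set
\[
\sigma=\frac t\epsilon+m\sin\frac{2\pi x_1}L,\qquad g_n=g(\sigma-n),\quad
n\in\Z.
\]
The $g_n$ have disjoint supports, and $g_n$ vanishes unless
$-m\leq t/\epsilon-n\leq m+1$. \emph{Estimates on a function with index $n$
are always meant for $|t-n\epsilon|\leq2m\epsilon$, uniformly in $n$.} There
is $c_*>0$ such that
\begin{equation}\label{eq:cover}
\fint\sum_{n\in m\Z}g_n^2\geq c_*\qquad\text{for all }t.
\end{equation}
Indeed, the left side is a continuous periodic function of $t/\epsilon$ which
does not depend on $L$. It is positive because $\sigma(t,\cdot)$ covers an
interval of length $2m$.

Let $v$ be divergence-free with mean zero and $\nabla v=O(1)$. Then $v=O(L)$
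and $\nabla\sigma=O(1/L)$, so
\begin{equation}\label{eq:cut}
\epsilon D_t\sigma=1+O(\epsilon),\qquad g_n=O(1),\qquad
\epsilon D_tg_n=O(1).
\end{equation}
The phases and polarizations associated with $v$ are defined by
\[
D_t\varphi_n=0,\qquad\varphi_n(n\epsilon,x)=\zeta_n\cdot x,\qquad
f_n=J_n\nabla\varphi_n.
\]
Lemma \ref{lem:transport}, applied to the periodic function
$\varphi_n-\zeta_n\cdot x$, gives
\begin{equation}\label{eq:phase}
\nabla\varphi_n=\zeta_n+O(\epsilon),\qquad f_n=\xi_n+O(\epsilon),\qquad
D_t\nabla\varphi_n=-(\nabla v)^T\nabla\varphi_n=O(1).
\end{equation}

\begin{definition}
A configuration $(U,c,F)$ consists of $U$, $F$ and smooth functions
$c_n=(a_n,b_n)$ of $(t,x)$, $n\in\Z$, such that $(U,\cQ+F)$ is a subsolution,
where
\[
\cQ=\sum_ng_n^2\,Q(c_n,f_n),
\]
and such that $\nabla U$, $F$, $c_n$ and $\epsilon D_tc_n$ are $O(1)$. Its
energy defect is
\[
E(t)=e(t)-\fint\Big(|v|^2+\sum_ng_n^2a_n|f_n|^2\Big).
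\]
Its scalar part consists of $\rho$, $M$ and the functions $g_nb_n$.
\end{definition}

\subsection{The preparation of the mean flux}\label{sec:prep}
The first lemma transfers most of $F$ to the coefficients $c_n$.

\begin{lemma}\label{lem:flux}
Let $(U,c,F)$ be a configuration with $R$ symmetric and $F=O(\eta)$,
$\eta\leq1$. Then there is a configuration $(U',c',F')$ with
\[
U'-U=O(\epsilon\eta\log L),\qquad F'=O(\epsilon\eta\log L),\qquad
c_n'-c_n=O(\eta),
\]
and with $|\fint(|v'|^2-|v|^2)|\les\epsilon\eta\log L$ and $|E'-E|\les\eta$.
If the scalar part vanishes for $t\leq t_1$, the new one vanishes for
$t\leq t_1-2m\epsilon$.
\end{lemma}

\begin{proof}
\emph{Averaging along trajectories.} Decompose $F$ as in \eqref{eq:dec}. For
$n\equiv k\pmod m$ define $y_n$ and $h_n$ by
\begin{equation}\label{eq:hn}
D_ty_n=h^k,\qquad y_n(n\epsilon,\cdot)=0,\qquad
h_n=\frac{y_n-y_{n+m}}\epsilon.
\end{equation}
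Thus $D_th_n=0$, and $h_n$ is $m$ times the average of $h^k$ along the
trajectory over the time interval $[n\epsilon,(n+m)\epsilon]$. By Lemma
\ref{lem:transport}, $y_n=O(\epsilon\eta)$ and $h_n=O(\eta)$. The functions
\[
\chi_n=\int_{\sigma-n}^{\sigma-n+m}g^2(z)\dif z,\qquad n\equiv k,
\]
form a partition of unity, $\chi_n$ vanishes unless
$|t-n\epsilon|\leq2m\epsilon$, and $D_t\chi_n=(g_{n-m}^2-g_n^2)D_t\sigma$.
Hence
\[
D_t\sum_{n\equiv k}\chi_ny_n=h^k-\epsilon D_t\sigma\sum_{n\equiv k}g_n^2h_n.
\]
By \eqref{eq:cut}, the matrix $S=\sum_{n\in\Z}\chi_nQ(y_n,\xi_n)$ satisfies
\begin{equation}\label{eq:S}
S=O(\epsilon\eta),\qquad
F-D_tS=\sum_ng_n^2\,Q(h_n,\xi_n)+O(\epsilon\eta).
\end{equation}

\emph{The new configuration.} Let $Z$ be the matrix which Lemma \ref{lem:Z}
associates with the upper block of $S$. Put
\[
H=S-(\tr Z)\hat I,\qquad\Omega=Z-Z^T,\qquad W=(w,\theta)=\div H.
\]
Then $w=\div\Omega$, and $H,\Omega,W$ are $O(\epsilon\eta\log L)$. Set
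$U'=U+W$ and $c_n'=c_n+h_n$, and let primes mark the associated objects.
Clearly $\nabla U'$, $c'_n$ and
$\epsilon D_t'c_n'=\epsilon D_tc_n+\epsilon w\cdot\nabla c_n'$ are $O(1)$.
Since $D_t'(\varphi_n'-\varphi_n)=-w\cdot\nabla\varphi_n=O(\eta)$, Lemma
\ref{lem:transport} gives $f_n'-f_n=O(\epsilon\eta)$. With \eqref{eq:phase}
this yields
\begin{equation}\label{eq:dQ}
\cQ'-\cQ=\sum_ng_n^2\,Q(h_n,\xi_n)+O(\epsilon\eta).
\end{equation}
As $D_tH-D_tS$ is a multiple of $\hat I$, identity \eqref{eq:pert} shows that
$(U',\cQ'+F')$ is a subsolution for
\[
F'=\big[F-D_tS-(\cQ'-\cQ)\big]+H(\nabla v)^T-\nabla U\,\Omega-W\otimes w.
\]
The bracket is $O(\epsilon\eta)$ by \eqref{eq:S} and \eqref{eq:dQ}, and the
other terms are $O(\epsilon\eta\log L)$. Next,
\[
\Big|\fint(|v'|^2-|v|^2)\Big|=\Big|\fint\big(|w|^2-2\nabla v:\Omega\big)\Big|
\les\epsilon\eta\log L,
\]
and $|E'-E|\les\eta$ follows on taking the trace of the upper block of
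\eqref{eq:dQ}.

Finally let $t\leq t_1-2m\epsilon$. If $\chi_n(t,\cdot)\neq0$ then
$n\epsilon\leq t_1$, and if $g_n(t,\cdot)\neq0$ then
$(n+m)\epsilon\leq t_1$. So the second components of $\chi_ny_n$ and $g_nh_n$
vanish at these times. Hence so do $\theta$ and the last rows of $S$, $H$,
$\cQ'$ and $F'$.
\end{proof}

The second lemma removes the energy defect.

\begin{lemma}\label{lem:energy}
Let $(U,c,F)$ be a configuration with $|E|\les\eta\leq1$, and let
$\Gamma(t)=\fint\sum_{n\in m\Z}g_n^2|f_n|^2$. Define $c'$ by adding
$E/\Gamma$ to $a_n$ for every $n\in m\Z$. Then there is $F'=F+O(\epsilon\eta)$
such that $(U,c',F')$ is a configuration with the same scalar part and with
zero energy defect.
\end{lemma}

\begin{proof}
By \eqref{eq:cover} and \eqref{eq:phase}, $\Gamma\geq c_*/2$. The new defect
is zero by construction. Since $g_n$ does not depend on $x_2$, the matrix
$g_n^2\,\mathbf e_2\otimes\mathbf e_2$ is divergence-free. So we may take
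$M'=M$ and
\[
R'=R-\frac E\Gamma\sum_{n\in m\Z}g_n^2\,
(f_n\otimes f_n-\mathbf e_2\otimes\mathbf e_2)=R+O(\epsilon\eta).
\]
It remains to check that $|\dot E|+|\dot\Gamma|\les1/\epsilon$, which gives
$\epsilon D_tc_n'=O(1)$. Testing the equation for $v$ with $v$ gives
$|\frac{\mathrm d}{\mathrm dt}\fint|v|^2|\leq2\fint|\nabla v||\cQ+F|\les1$.
Also $|\dot e|\leq1$. For the remaining terms use
$\frac{\mathrm d}{\mathrm dt}\fint f=\fint D_tf$ together with \eqref{eq:cut},
\eqref{eq:phase} and $\epsilon D_tc_n=O(1)$.
\end{proof}

To \emph{symmetrize} $F$ means to replace $R$ by $Z+Z^T$, where $Z$ is given
by Lemma \ref{lem:Z}. This changes $\div R$ by a gradient and costs a factor
$\log L$. A \emph{round} consists of Lemma \ref{lem:flux}, then Lemma
\ref{lem:energy}, then a symmetrization. Since
$\epsilon\log^2L\leq\epsilon^{1/2}$, it turns a configuration with symmetric
$R$, $F=O(\eta)$ and $|E|\les\eta$ into one with symmetric $R$,
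$F=O(\epsilon^{1/2}\eta)$ and $E=0$.

We must also make the $a_n$ positive. Let $a_*=1/(4\sup g^2)$. Start from
$U=\bar U$ and $c=0$, and obtain $F$ by symmetrizing $\bar F$ and then adding
the constant matrix $\frac{a_*}m\sum_{k=0}^{m-1}\xi_k\otimes\xi_k$ to its
upper block. By \eqref{eq:moll} a round applies with $\eta=1$. In this first
round the first component of each $h^k$ is $a_*/m+O(\epsilon^{1/2})$. So
after Lemma \ref{lem:flux} we have $|a_n-a_*|\les\epsilon^{1/2}$ by
\eqref{eq:hn}, and, by \eqref{eq:in}, \eqref{eq:moll} and $|\xi_n|^2\leq2$,
\[
E\geq1-2a_*\sup g^2-C\epsilon^{1/2}>0.
\]
Thus Lemma \ref{lem:energy} only increases the $a_n$ in the first round. Each
later round changes them by $O(\epsilon^{1/2})$. After $2N$ rounds we have a
configuration with
\begin{equation}\label{eq:prepared}
F=O(\epsilon^N),\qquad E=0,\qquad a_n\geq\frac{a_*}2,\qquad
U-\bar U=O(\epsilon^{1/2}).
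\end{equation}
Because the number of rounds is fixed, all constants still depend only on
$d,N,\Lambda$. If the original $\rho,M$ vanish for $t\leq t_0$, the scalar
part now vanishes for $t\leq t_0-4mN\epsilon$, hence for $t\leq t_0-1$.

\subsection{The perturbation procedure}\label{sec:pert}
Take the configuration \eqref{eq:prepared}. Since $L\geq2\pi$, we may
increase $K$ by at most $1$ so that $KL\in2\pi\Z$. Then $\sin K\varphi_n$ and
$\cos K\varphi_n$ are functions on $\T^d_L$. Define
\[
B_n=g_n\sqrt{\frac2{a_n}}
\begin{pmatrix}a_nJ_n\\ b_n|\nabla\varphi_n|^{-2}\nabla\varphi_n^T\end{pmatrix},
\qquad H=\sum_n\frac{\sin K\varphi_n}K\,B_n,\qquad W=(w,\theta)=\div H,
\]
and $\tilde U=U+W$. The upper block $\Omega$ of $H$ is antisymmetric, and
$w=\div\Omega$. By \eqref{eq:cut}, \eqref{eq:phase} and \eqref{eq:prepared},
$B_n$ and $\epsilon D_tB_n$ are $O(1)$. Since $D_t\varphi_n=0$,
\begin{equation}\label{eq:H}
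|H|+\epsilon|D_tH|\les K^{-1}.
\end{equation}
Moreover,
\[
W=\sum_n\Big(g_n\sqrt{\frac2{a_n}}\,(a_nf_n,b_n)\cos K\varphi_n
+\frac{\sin K\varphi_n}K\div B_n\Big).
\]
So $|W|\les1$ and $|\nabla W|\les K$, which proves the first two bounds in
\eqref{eq:out}.

\subsection{Estimates on the new error and on the energy}
Put $P_n=g_n^2(a_nf_n,b_n)=O(1)$ and
$\Omega_n=(2K)^{-1}\sin(2K\varphi_n)J_n$, so that
$\div\Omega_n=\cos(2K\varphi_n)f_n$. The $g_n$ have disjoint supports and
$2\cos^2z=1+\cos2z$. Therefore
\begin{equation}\label{eq:WW}
W\otimes w=\cQ+\sum_nP_n\otimes\div\Omega_n+Y,\qquad|Y|\les K^{-1}.
\end{equation}
By \eqref{eq:skew} and \eqref{eq:pert}, $(\tilde U,\tilde F)$ is a
subsolution for
\[
\tilde F=F-D_tH+H(\nabla v)^T-\nabla U\,\Omega-\sum_n\nabla P_n\,\Omega_n-Y.
\]
By \eqref{eq:prepared} and \eqref{eq:H},
$|\tilde F|\les\epsilon^N+(\epsilon K)^{-1}\les(\epsilon K)^{-1}$. Taking the
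trace of the upper block of \eqref{eq:WW} and using $E=0$, we find
\[
\Big|\fint|\tilde v|^2-e\Big|\les\Big|\fint v\cdot\div\Omega\Big|
+\Big|\fint\sum_ng_n^2a_nf_n\cdot\div\Omega_n\Big|+\frac1K\les\frac1K,
\]
where the last step is one integration by parts. This completes
\eqref{eq:out}. The formulas also show that $\tilde\rho$ and $\tilde M$
vanish for $t\leq t_0-1$ when the scalar part does. Proposition
\ref{prop:main} is proved.\qed

\section{Construction of non-unique solutions in $L^1_tW^{1,s}$ scales}
\label{sec:sobolev}

Fix $(p,r,s)\in\mathcal A$. Then $p,s<\infty$, and we may assume $p>1$ after
increasing $p$ slightly. For $\vartheta\in(0,1)$ put
\[
\omega(p_1,r_1)=\frac1{p_1}-\frac12+\vartheta\Big(\frac1{r_1}-\frac12\Big).
\]
We choose $\vartheta$ and $p_0\in(1,2)$ such that
\begin{equation}\label{eq:omega}
\omega(p,r)>0,\qquad\omega(s,1)>\frac1d,\qquad\omega(p_0,\infty)>0.
\end{equation}
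For the first two conditions, take $\vartheta$ close to $1$ in case
\eqref{eq:A1}, and slightly below
$(\frac1p-\frac12)/(\frac12-\frac1r)\in(0,1]$ in case \eqref{eq:A2}. The
third then holds for $p_0$ close to $1$. Let
\[
\|W\|_{\mathcal X}=\|W\|_{L^r_tL^p}+\|W\|_{L^1_tW^{1,s}}
+\|W\|_{C_tL^{p_0}}.
\]

In this section and the next, a \emph{subsolution} is a smooth pair $(U,F)$
on $[0,T]\times\T^d$ which vanishes for $t\leq T/3$, has symmetric $R$, and
satisfies
\[
\partial_tU+\div(U\otimes v+F)+(\nabla\pi,0)=(\nu\Delta v,\kappa\Delta\rho),
\qquad\div v=0,\qquad\fint U=0.
\]

\begin{proposition}\label{prop:sob}
For every subsolution $(U,F)$ and every $\varepsilon>0$ there is a
subsolution $(U+W,\tilde F)$, $W=(w,\theta)$, with
\[
\|\tilde F\|_{L^1_{t,x}}\leq\varepsilon,\qquad
\|W\|_{\mathcal X}\leq\varepsilon,\qquad\theta\geq-\varepsilon,\qquad
\|W\|_{L^2_{t,x}}\leq C_d\|F\|_{L^1_{t,x}}^{1/2}+\varepsilon,
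\]
where $C_d$ depends only on $d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sobolev} and Corollary \ref{cor:ode}]
With $\chi_0$ as in Section \ref{sec:holder}, start from $v_0=0$, $R_0=0$ and
\[
\rho_0=\tfrac12\chi_0(t)\sin2\pi x_1,\qquad
M_0^T=-\nabla\Delta^{-1}(\partial_t-\kappa\Delta)\rho_0.
\]
Apply Proposition \ref{prop:sob} with $\varepsilon=2^{-q-4}$ for
$q=0,1,\dots$. The $U_q$ converge in $\mathcal X$ and in $L^2_{t,x}$, and
$F_q\to0$ in $L^1_{t,x}$. So the limit $(v,\rho_\infty)$ solves \eqref{eq:ns}
and \eqref{eq:fpe}. It has the stated regularity; if $r=\infty$, the
convergence in $L^p$ is uniform in time. Moreover $\rho_\infty(0)=0$,
$\rho_\infty\geq-\frac12-\frac18$ and
$\|\rho_\infty(T)\|_{L^1}\geq\frac1\pi-\frac18>0$. Thus $\rho=1+\rho_\infty$
is the required density.

Since $v,\rho\in L^2_{t,x}$, Theorem \ref{thm:super} applies to the solutions
$\rho$ and $1$. It gives two martingale solutions
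$\mathbf Q\neq\overline{\mathbf Q}$, both with Lebesgue measure as initial
law. Condition them on the initial point. For a.e.\ $x$ the conditional laws
$\mathbf Q^x,\overline{\mathbf Q}{}^x$ solve the martingale problem from $x$
and give $\int_0^T|v(t,X_t)|\dif t$ a finite expectation. They differ on a
set of $x$ of positive measure, since otherwise
$\mathbf Q=\overline{\mathbf Q}$. This proves Theorem \ref{thm:sobolev}.

For Corollary \ref{cor:ode}, use Theorem \ref{thm:holder}(2) with
$\gamma=\beta$ and $e$ strictly decreasing, and argue in the same way with
$\kappa=0$. Then $\mathbf Q^x$ and $\overline{\mathbf Q}{}^x$ are carried by
the trajectories starting at $x$, so they can differ only if there are at
least two.
\end{proof}

\section{Proof of Proposition \ref{prop:sob}}\label{sec:proof2}

\subsection{Removing a constant flux from a box}

\begin{lemma}\label{lem:needle}
Let $(U,F)$ be a subsolution, $B\subset(T/3,T)\times\T^d$ an open box, and
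$P=(\xi,b)\in\R^d\times[0,\infty)$. For every $\varepsilon>0$ there are a
subsolution $(U+W,F')$ and a function $W^{(p)}$ supported in $B$ such that
$\theta\geq-\varepsilon$, $\|W^{(p)}\|^2_{L^2_{t,x}}\leq2|B||P|^2$ and
\[
\|F'-F+\mathbf 1_BP\otimes\xi\|_{L^1_{t,x}}+\|W\|_{\mathcal X}
+\|W-W^{(p)}\|_{L^2_{t,x}}\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
We may assume $\xi\neq0$. Let $\varepsilon_1>0$. Fix
$\chi\in C_c^\infty(B;[0,1])$ with
$\|\mathbf 1_B-\chi\|_{L^1_{t,x}}\leq\varepsilon_1$. Fix a smooth nonzero
$\psi_*:\R^d\to[0,1]$, supported in the unit ball, with
$\int\psi_*(1-\psi_*)\leq\varepsilon_1\int\psi_*$. We construct $W$ depending
on an integer $n$ and let $n\to\infty$. Constants may depend on everything
except $n$.

\emph{Construction.} Let $\delta=2^{-n}$, and write $x=x_\parallel+x_\perp$
with $x_\parallel$ parallel and $x_\perp$ orthogonal to $\xi$. Let $\psi_0$
be the $n^{-1}\Z^d$-periodization of
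$\psi_*((x_\parallel+n^2x_\perp)/\delta)$. It is supported on $n^d$ disjoint
needles of length $2\delta$ and radius $\delta/n^2$, and its mean is
$\bar\psi=n^{2-d}\delta^d\int\psi_*$. Let $\eta=\delta^{d\vartheta}$. With
$g$ as in Section \ref{sec:waves}, let $\tilde g$ be the $\frac1n$-periodic
function equal to $\eta^{-1/2}g(nt/\eta)$ on $[0,\frac1n]$. Put
\[
h(t)=\int_0^t(1-\tilde g^2),\qquad\mu=\bar\psi^{-1/2}\tilde g,\qquad
\psi(t,x)=\psi_0\Big(x-\xi\int_0^t\mu\Big).
\]
Then $|h|\leq\frac1n$ and $\partial_t\psi+\mu\,\xi\cdot\nabla\psi=0$. With
$\mathbb Pu=u-\fint u-\nabla\Delta^{-1}\div u$ define
\[
z=\chi\mu\psi+h\,\xi\cdot\nabla\chi,\qquad w=\mathbb P(z\xi),\qquad
\theta=b\Big(z-\fint z\Big),\qquad W^{(p)}=\chi\mu\psi P.
\]

\emph{Estimates of $W$.} By scaling, for $j=0,1$,
\[
\|\mu\nabla^j\psi\|_{L^{r_1}_tL^{p_1}}\les n^C\delta^{d\omega(p_1,r_1)-j},
\qquad\|\dot\mu\psi\|_{L^1_{t,x}}\les n^C\delta^{d(1-\vartheta)/2}.
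\]
So $\|z\|_{\mathcal X}\to0$ by \eqref{eq:omega}. As $\mathbb P$ is bounded on
$L^{p_1}$ for $1<p_1<\infty$, also $\|W\|_{\mathcal X}\to0$. We may take
$g\geq0$; then $b\chi\mu\psi\geq0$, and hence $\theta\geq-o(1)$.

The function $\psi/\bar\psi-1$ has mean zero on each cube of side $\frac1n$,
and its $L^1$ norm is at most $2$. So for smooth $\Phi$,
\begin{equation}\label{eq:weak}
\sup_t\Big|\int\Big(\frac\psi{\bar\psi}-1\Big)\Phi\dif x\Big|
\les\frac{\|\nabla\Phi\|_{L^\infty}}n,\qquad
\iint\Phi\,\mu^2\psi\to\iint\Phi,
\end{equation}
where the second statement uses $\mu^2\psi=(1-\dot h)\psi/\bar\psi$. Taking
$\Phi=\chi$ gives the bound on $W^{(p)}$.

Next we use that the needles are thin. Fix $t$, and let $u=\chi\psi$ and
$\ell=\delta/n$. A ball of radius $\ell$ meets at most one needle, which
fills a fraction $\les n^{1-d}$ of it. So $0\leq u_\ell\les1/n$ and
$\|u_\ell\|_{L^2}^2\les\bar\psi/n$. Also
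$\|\xi\cdot\nabla u\|_{L^2}\les\bar\psi^{1/2}/\delta$. Writing
$u=u_\ell+(u-u_\ell)$, we get from Plancherel's theorem
\[
\|\nabla\Delta^{-1}\div(u\xi)\|_{L^2}\les\|u_\ell\|_{L^2}
+\ell\|\xi\cdot\nabla u\|_{L^2}\les(\bar\psi/n)^{1/2}.
\]
Multiply by $\mu$ and take the $L^2$ norm in time. Since $h$ and $\fint z$
tend to $0$ uniformly, we obtain $\|W-W^{(p)}\|_{L^2_{t,x}}\to0$.

\emph{The new error.} The equations for $\psi$ and $h$ give
\[
\partial_tz+\div\big((\chi\mu^2\psi-\chi)\xi\big)=f:=
\partial_t(\chi\mu)\psi
+\tilde g^2\Big(\frac\psi{\bar\psi}-1\Big)\xi\cdot\nabla\chi
+h\,\xi\cdot\nabla\partial_t\chi.
\]
We claim that $y=\nabla\Delta^{-1}f\to0$ in $L^1_{t,x}$. The operator
$\nabla\Delta^{-1}$ is convolution with an integrable kernel, and the first
and last terms of $f$ tend to $0$ in $L^1_{t,x}$. The middle term is bounded
in $L^1_{t,x}$, and by \eqref{eq:weak} its convolution with any smooth kernel
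tends to $0$ there. Approximating the kernel in $L^1$ proves the claim.

Since $\div(y\otimes\xi)=\nabla(\xi\cdot y)$ is a gradient, $(U+W,F')$ is a
subsolution for
\begin{align*}
F'={}&F-\chi P\otimes\xi+\big[\chi\mu^2\psi\,P\otimes\xi-W\otimes w\big]\\
&-P\otimes y-(y,0)\otimes\xi-U\otimes w-W\otimes v
+\binom{\nu(\nabla w+\nabla w^T)}{\kappa\nabla\theta^T}.
\end{align*}
Its upper block is symmetric, and it vanishes for $t\leq T/3$. The second
line tends to $0$ in $L^1_{t,x}$. Up to a term tending to $0$ in $L^1_{t,x}$,
the bracket equals $\mu^2\chi\psi(1-\chi\psi)P\otimes\xi$. By
\eqref{eq:weak} and the choice of $\chi$ and $\psi_*$,
\[
\iint\mu^2\chi\psi(1-\chi\psi)\leq\iint\chi(1-\chi)\mu^2\psi
+\iint\mu^2\psi(1-\psi)\leq(1+T)\varepsilon_1+o(1).
\]
It remains to choose $\varepsilon_1$ small and then $n$ large.
\end{proof}

\subsection{Conclusion}
Divide $(T/3,T)\times\T^d$, up to a null set, into finitely many open boxes
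$B_j$, and let $F_j=\binom{R_j}{M_j}$ be the mean of $F$ over $B_j$. Take the
boxes so small that
$\|F-\sum_j\mathbf 1_{B_j}F_j\|_{L^1_{t,x}}\leq\varepsilon/3$. Write
$M_j=b_{0j}\xi_{0j}^T$ with $b_{0j}=|\xi_{0j}|=|M_j|^{1/2}$. The symmetric
matrix $R_j-\xi_{0j}\otimes\xi_{0j}+2|F_j|\Id$ is nonnegative, so it equals
$\sum_{i=1}^d\xi_{ij}\otimes\xi_{ij}$ for some vectors $\xi_{ij}$. With
$b_{ij}=0$ for $i\geq1$ and $P_{ij}=(\xi_{ij},b_{ij})$ we have
\[
F_j+2|F_j|\hat I=\sum_{i=0}^dP_{ij}\otimes\xi_{ij},\qquad
\sum_{i=0}^d|P_{ij}|^2\leq C(d)|F_j|.
\]
Apply Lemma \ref{lem:needle} successively to the pairs $(B_j,P_{ij})$, with
tolerances of sum at most $\varepsilon/3$, and let $W$ be the sum of the
perturbations. The resulting error is within $2\varepsilon/3$ of
$-2\sum_j\mathbf 1_{B_j}|F_j|\hat I$ in $L^1_{t,x}$. Adding a suitable smooth
multiple of $\hat I$, supported in $t>T/3$, gives
$\|\tilde F\|_{L^1_{t,x}}\leq\varepsilon$. At most $d+1$ of the principal
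parts $W^{(p)}_{ij}$ are nonzero at any point, so
\[
\Big\|\sum_{i,j}W^{(p)}_{ij}\Big\|_{L^2_{t,x}}^2
\leq2(d+1)\sum_{i,j}|B_j||P_{ij}|^2\leq C_d^2\|F\|_{L^1_{t,x}}.
\]
The bounds on $W$ follow by summation, and Proposition \ref{prop:sob} is
proved.\qed

\appendix
\section{Some technical tools}\label{app}

\subsection{Two identities}
Let $\Omega$ be antisymmetric and $w=\div\Omega$. Then $\div w=0$, and for
every vector-valued $P$,
\begin{equation}\label{eq:skew}
\div(P\otimes w)=\div(\nabla P\,\Omega).
\end{equation}
Indeed, summing over repeated indices,
$\partial_k(\partial_jP_i\,\Omega_{jk})=w_j\partial_jP_i$, because
$\Omega_{jk}\partial_j\partial_kP_i=0$. If $\div v=0$, then for every matrix
field $H$,
\[
\partial_jD_tH_{ij}=D_t\partial_jH_{ij}+\partial_k(H_{ij}\partial_jv_k).
\]
So if $W=(w,\theta)=\div H$ and $w=\div\Omega$ as above, then
\begin{equation}\label{eq:pert}
\begin{split}
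\partial_tW&+\div\big((U+W)\otimes(v+w)-U\otimes v\big)\\
&=\div\big(D_tH-H(\nabla v)^T+\nabla U\,\Omega+W\otimes w\big).
\end{split}
\end{equation}

\subsection{Commutator estimate}
For $\alpha_1,\alpha_2\in(0,1]$ and $j\geq0$ we have, as in \cite{CET94},
\begin{equation}\label{eq:CET}
\big|\nabla^j\big((fh)_\ell-f_\ell h_\ell\big)\big|
\leq C_j\ell^{\alpha_1+\alpha_2-j}[f]_{\alpha_1}[h]_{\alpha_2},
\end{equation}
where the brackets are H\"older or Lipschitz seminorms. To see this,
differentiate in $x$ the formula
\[
\big((fh)_\ell-f_\ell h_\ell\big)(x)=\frac12\iint\phi_\ell(x-y)\phi_\ell(x-z)
\big(f(y)-f(z)\big)\big(h(y)-h(z)\big)\dif y\dif z.
\]

\subsection{Estimates for transport equations}
Here and in Lemma \ref{lem:Z} we use the notation of Section
\ref{sec:proof1}.

\begin{lemma}\label{lem:transport}
Let $\nabla v=O(1)$, $D_ty=h$ and $y(t_*,\cdot)=0$. On any time interval
which contains $t_*$ and has length $\les\epsilon$, the bound
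$\nabla h=O(\eta)$ implies $\nabla y=O(\epsilon\eta)$, and $h=O(\eta)$
implies $y=O(\epsilon\eta)$.
\end{lemma}

\begin{proof}
For $j\geq1$ the Leibniz rule gives
$|D_t\nabla^jy|\leq|\nabla^jh|+C_j\sum_{i=1}^j|\nabla^iy|$. Apply Gronwall's
inequality along the trajectories of $v$. For $j=0$ integrate $D_ty=h$.
\end{proof}

\subsection{A logarithmic estimate}

\begin{lemma}\label{lem:Z}
On $\T^d_L$ with $\log L\geq2$,
\begin{equation}\label{eq:log}
\|\nabla^2\Delta^{-1}f\|_{L^\infty}\leq
C(d)\big(\|f\|_{L^\infty}\log L+\|\nabla f\|_{L^\infty}\big).
\end{equation}
Hence, for a $d\times d$ matrix field $R=O(\eta)$, the matrix
$Z=\nabla\Delta^{-1}\div R$ satisfies
\[
Z=O(\eta\log L),\qquad\div Z=\div R,\qquad\div Z^T=\nabla\tr Z.
\]
\end{lemma}

\begin{proof}
The Green function $G$ of the torus satisfies
$|\nabla^jG(x)|\leq C|x|^{2-d-j}$ for $j=1,2$, and by scaling $C$ does not
depend on $L$. Let $\chi$ be a fixed cut-off supported in the unit ball and
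equal to $1$ near $0$. Then
\[
\partial_i\partial_k\Delta^{-1}f=(\chi\partial_kG)*\partial_if
+\partial_i\big((1-\chi)\partial_kG\big)*f,
\]
and the two kernels have $L^1$ norms at most $C$ and $C\log L$. This is
\eqref{eq:log}. Applying it to the derivatives of $R$ gives the bound on $Z$.
The two identities follow from $Z_{ij}=\partial_j\Delta^{-1}(\div R)_i$.
\end{proof}

\subsection{The superposition principle}
We quote the following result from \cite[Theorem 3.2]{Amb08} for $\kappa=0$
and \cite[Theorem 2.5]{Tre16} in general. These are stated in Euclidean
space; for the torus, embed it smoothly in $\R^{2d}$, or see
\cite[Section 7.2]{Tre14}.

\begin{theorem}\label{thm:super}
Let $\kappa\geq0$ and let $v$ be a Borel vector field. Let
$(\rho(t))_{t\in[0,T]}$ be a weakly continuous family of probability
densities on $\T^d$ which solves \eqref{eq:fpe} and satisfies
$\iint|v|\rho<\infty$. Then there is a probability measure on
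$C([0,T];\T^d)$ which solves the martingale problem for
$\kappa\Delta+v\cdot\nabla$ and has marginal $\rho(t)\dif x$ at each time
$t$. If $\kappa=0$, it is carried by the Lagrangian trajectories of $v$.
\end{theorem}

\begin{thebibliography}{BDLSV19}

\bibitem[Amb08]{Amb08} L. Ambrosio, Transport equation and Cauchy problem for
non-smooth vector fields, Lecture Notes in Math. 1927, Springer, 2008, 1--41.

\bibitem[AV25]{AV25} S. Armstrong, V. Vicol, Anomalous diffusion by fractal
homogenization, \emph{Ann. PDE} 11 (2025).

\bibitem[BCDL21]{BCDL21} E. Bru\`e, M. Colombo, C. De Lellis, Positive
solutions of transport equations and classical nonuniqueness of
characteristic curves, \emph{Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem[BCK24]{BCK24} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of
two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

\bibitem[BCV22]{BCV22} T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of
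the Navier--Stokes equations whose singular sets in time have Hausdorff
dimension strictly less than 1, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem[BDLSV19]{BDLSV19} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi Jr.,
V. Vicol, Onsager's conjecture for admissible weak solutions, \emph{Comm.
Pure Appl. Math.} 72 (2019).

\bibitem[BSW23]{BSW23} J. Burczak, L. Sz\'ekelyhidi Jr., B. Wu, Anomalous
dissipation and Euler flows, arXiv:2310.02934.

\bibitem[BSW26]{BSW26} J. Burczak, L. Sz\'ekelyhidi Jr., B. Wu, Scalar
anomalous dissipation and optimal regularity via iterated homogenization,
arXiv:2604.13912.

\bibitem[CC21]{CC21} L. Caravenna, G. Crippa, A directional Lipschitz
extension lemma, with applications to uniqueness and Lagrangianity for the
continuity equation, \emph{Comm. Partial Differential Equations} 46 (2021).

\bibitem[CL21]{CL21} A. Cheskidov, X. Luo, Nonuniqueness of weak solutions
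for the transport equation at critical space regularity, \emph{Ann. PDE} 7
(2021).

\bibitem[CL22]{CL22} A. Cheskidov, X. Luo, Sharp nonuniqueness for the
Navier--Stokes equations, \emph{Invent. Math.} 229 (2022).

\bibitem[CS26]{CS26} R. Colombo, M. Sorella, On the optimal uniqueness of
signed solutions for the continuity equation with Sobolev velocity fields,
arXiv:2612.02149.

\bibitem[CET94]{CET94} P. Constantin, W. E, E. S. Titi, Onsager's conjecture
on the energy conservation for solutions of Euler's equation, \emph{Comm.
Math. Phys.} 165 (1994).

\bibitem[DS17]{DS17} S. Daneri, L. Sz\'ekelyhidi Jr., Non-uniqueness and
h-principle for H\"older-continuous weak solutions of the Euler equations,
\emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem[DLS13]{DLS13} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative
continuous Euler flows, \emph{Invent. Math.} 193 (2013).

\bibitem[DLY25]{DLY25} L. Du, X. Li, W. Ye, Dissipative solutions for 2D
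Onsager's conjecture, arXiv:2506.15396.

\bibitem[GR24]{GR24} V. Giri, R.-O. Radu, The Onsager conjecture in 2D: a
Newton--Nash iteration, \emph{Invent. Math.} 238 (2024).

\bibitem[Huy26]{Huy26} L. Huysmans, The sharp well-posedness threshold for
transport and applications to fluid equations, arXiv:2612.05928.

\bibitem[Ise17]{Ise17} P. Isett, \emph{H\"older continuous Euler flows in
three dimensions with compact support in time}, Ann. of Math. Stud. 196,
Princeton University Press, 2017.

\bibitem[Ise18]{Ise18} P. Isett, A proof of Onsager's conjecture, \emph{Ann.
of Math.} 188 (2018).

\bibitem[K\"al78]{Kal78} A. K\"all\'en, Isometric embedding of a smooth
compact manifold with a metric of low regularity, \emph{Ark. Mat.} 16 (1978).

\bibitem[KR05]{KR05} N. V. Krylov, M. R\"ockner, Strong solutions of
stochastic equations with singular time dependent drift, \emph{Probab. Theory
Related Fields} 131 (2005).

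\bibitem[LR25]{LR25} H. L\"u, M. R\"ockner, Sharp non-uniqueness in law for
stochastic differential equations on the whole space, arXiv:2510.08248.

\bibitem[LRZ25]{LRZ25} H. L\"u, M. R\"ockner, X. Zhu, Non-uniqueness of
(stochastic) Lagrangian trajectories for Euler equations, arXiv:2504.16687.

\bibitem[MQ26]{MQ26} S. Mao, P. Qu, An Onsager-type theorem for the
compressible Euler equations, arXiv:2610.41499.

\bibitem[MS20]{MS20} S. Modena, G. Sattig, Convex integration solutions to
the transport equation with full dimensional concentration, \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).

\bibitem[Row24]{Row24} K. Rowan, On anomalous diffusion in the Kraichnan
model and correlated-in-time variants, \emph{Arch. Ration. Mech. Anal.} 248
(2024).

\bibitem[Tre14]{Tre14} D. Trevisan, \emph{Well-posedness of diffusion
processes in metric measure spaces}, PhD thesis, Scuola Normale Superiore,
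2014.

\bibitem[Tre16]{Tre16} D. Trevisan, Well-posedness of multidimensional
diffusion processes with weakly differentiable coefficients, \emph{Electron.
J. Probab.} 21 (2016).

\end{thebibliography}
\end{document}
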